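# Planar absolute retracts and countable graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudák and Vejnar proved that homeomorphism of absolute retracts in the plane is Borel bireducible with isomorphism of countable graphs. Their proof relies on the classification theorems for rim-finite continua and for dendrites. We give a short proof from textbook facts that uses neither. We also give short proofs of the four other main results of their paper.

## 1. Introduction

The following results are due to Dudák and Vejnar [DV]. Absolute retracts are compact throughout.

**Theorem 1.** *The homeomorphism relation of absolute retracts in $\mathbb R^2$ is Borel bireducible with isomorphism of countable graphs.*

**Theorem 2.**

(a) *The homeomorphism relations of absolute retracts in $\mathbb R^3$, and of one-dimensional locally connected continua in $\mathbb R^2$, are not classifiable by countable structures.*

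(b) *For $n\ge1$, homeomorphism of compacta in $\mathbb R^n$ is Borel reducible to homeomorphism of $n$-dimensional continua in $\mathbb R^{n+1}$ (equivalently, in $[0,1]^{n+1}$).*

(c) *So is ambient homeomorphism of compacta in $[0,1]^n$.*

**The known proof.** The only proof of Theorem 1 that we know is that of [DV]. It shows that $X\mapsto\partial X$ is a reduction, and then quotes the theorem of Krupski and Vejnar [KV] that rim-finite continua are classifiable by countable structures. The proof of that theorem uses:

- Whyburn's theory of local cut points and their orders;
- a procedure for moving finite separators onto branch points and free arcs;
- analytic and coanalytic descriptions of the sets of branch points, end points and free arcs;
- Arsenin–Kunugui uniformization.

The opposite reduction is extracted from the work of Camerlo, Darji and Marcone [CDM] on dendrites.

**What is new.** Our proof needs none of these ingredients. It exploits the classical fact that $\partial X$ contains no θ-curve, in two ways.

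1. We only need the points that *locally cut $\partial X$ into at least three pieces*. Such a point is determined by a basic open set and three points of a dense sequence. This one description shows that these points form a countable set and that the set is Borel in $X$. The shortcut is unavailable for general rim-finite continua: the Sierpiński triangle has no such points and no free arcs.
2. Separators can be chosen directly. Take any interior point of an arc and, if there is a bypass, any interior point of the bypass. So a single 4-ary relation suffices. The same observation gives the smallness of circles needed to recover $X$ from $\partial X$.

The opposite reduction is an explicit row of triangles. The whole proof is in Sections 3 and 4.

We keep the passage to the boundary from [DV]. From [KV], which builds on [CDM], we keep the idea of recording separation on a countable dense set, and the outline of Proposition 6. Everything we keep is proved here.

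Section 5 proves Theorem 2 and is independent of the proof of Theorem 1. It dispenses with the characterization of the Sierpiński carpet, countable dense homogeneity of open subsets of $\mathbb R^n$, and uniformization, all of which are used in [DV]. Our comparisons refer to the arXiv versions of [DV] and [KV].

## 2. Background

A *Peano continuum* is a locally connected metric continuum. A *circle* is a simple closed curve. Arcs are nondegenerate, and $A^\circ$ is the arc $A$ without its ends. A *θ-curve* is the union of a circle and an arc meeting it exactly in the arc's two ends. A *free end* of a space is a point with an open neighbourhood homeomorphic to $[0,1)$, the point corresponding to $0$.

Spaces of compact sets carry the Vietoris topology. The classes in Theorems 1 and 2 are Borel in these spaces (see [DV, §2] for references). A compact-set-valued map is Borel if, for each open ball, the condition that the value meets the ball is Borel.

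We use invariance of domain and the following textbook facts.

**(F1)** In a Peano continuum, the components of an open set are open and arcwise connected [N, Ch. VIII].

**(F2)** A subset of $\mathbb R^2$ is an absolute retract if and only if it is a Peano continuum with connected complement [B, p. 132].

**(F3)** Let $P\subset\mathbb R^2$ be a Peano continuum. The boundary of each component of $\mathbb R^2\setminus P$ is a Peano continuum. Two points in different components are separated by a circle in $P$ [Ku, §61.II, Theorems 4 and 5].

**(F4)** A homeomorphism between plane circles extends to the closed discs they bound (Schoenflies). Every plane θ-curve has a point inside one of its circles [M, Lemma 64.1].

**(F5)** There are Borel maps $q_i$ such that $\{q_i(Z):i\in\mathbb N\}$ is a dense subset of $Z$ for each nonempty compact $Z\subset\mathbb R^2$ [Ke, 12.13]. A Borel set with countable sections has Borel projection and is a countable union of Borel graphs (Lusin–Novikov, [Ke, 18.10]).

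**(F6)** Isomorphism of structures on $\mathbb N=\{1,2,\dots\}$ in a countable language is Borel reducible to graph isomorphism. Graph isomorphism is Borel reducible to isomorphism of linear orders on $\mathbb N$ [FS; G, Ch. 13].

## 3. A complete invariant for cacti

A *cactus* is a Peano continuum containing no θ-curve. Distinct circles $J,J'$ in a cactus share at most one point, since otherwise $J$ and a component of $J'\setminus J$ would form a θ-curve.

Fix a cactus $Z$ with more than one point. For $k=2,3$, let $L_k$ be the set of points $x$ having a connected open neighbourhood $V$ such that $V\setminus\{x\}$ has at least $k$ components. Each such component has $x$ in its closure, because $V$ is connected. Hence every smaller connected open neighbourhood of $x$ works too.

Let $F$ be the set of points having an open neighbourhood homeomorphic to $\mathbb R$.

**Lemma 3.**

(a) *$L_3$ is countable.*

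(b) *If an arc $A$ misses $L_3$, then $A^\circ$ is open in $Z$.*

(c) *$F=L_2\setminus\overline{L_3}$.*

*Proof.* (a) Fix a countable dense set and a countable base of connected open sets. For $x\in L_3$, choose a basic $V\ni x$ and three points of the dense set in different components of $V\setminus\{x\}$. These data determine $x$. Indeed, any $y\ne x$ misses two of the three components, and their union with $x$ is a connected subset of $V\setminus\{y\}$.

(b) Suppose $A^\circ$ is not open. Then some connected open set misses the ends of $A$ and meets both $A^\circ$ and $Z\setminus A$. Within it, follow an arc from $Z\setminus A$ until it first hits $A$, at a point $x$. This gives three arcs $A_1,A_2,A_3$ that start at $x$ and are otherwise disjoint.

For each pair $i\ne j$, at most one circle contains initial segments of both $A_i$ and $A_j$. Choose a connected open $V\ni x$ too small to contain any of these circles, and shorten the three arcs to lie in $V$. An arc from $A_i$ to $A_j$ in $V\setminus\{x\}$ would produce such a circle in $V$. So the sets $A_i\setminus\{x\}$ lie in different components of $V\setminus\{x\}$. Thus $x\in A\cap L_3$, a contradiction.

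(c) The set $F$ is open, lies in $L_2$ and misses $L_3$. Conversely, every $x\in L_2$ is an interior point of an arc: join two components of $V\setminus\{x\}$ within $V$. If $x\notin\overline{L_3}$, apply (b) to a short subarc around $x$. ∎

Given a countable dense set $Q\subset Z$, put
$$D=L_3\cup(Q\cap F).$$
By Lemma 3, $D$ is countable and meets every arc. It therefore meets every arc in an infinite set, and it is dense in $Z$.

We say that $c,d$ *separate* $u$ from $v$ if $u$ and $v$ lie in different components of $Z\setminus\{c,d\}$. We allow $c=d$.

**Lemma 4.** *For $u,v,w\in Z$ with $u\ne v$, some $c,d\in D\setminus\{w\}$ separate $u$ from $v$.*

*Proof.* Take an arc $A$ from $u$ to $v$ and a point $c\ne w$ in $D\cap A^\circ$. If $c$ alone separates, put $d=c$. Otherwise some arc from $u$ to $v$ avoids $c$. It has a subarc $B$ meeting $A$ only in its ends, one on each side of $c$. Take $d\ne w$ in $D\cap B^\circ$.

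The graph $A\cup B$ is a circle $J$ with two possibly degenerate tails. Deleting $c$ and $d$ leaves two components, one containing $u$ and the other $v$. An arc from $u$ to $v$ in $Z\setminus\{c,d\}$ would have a subarc meeting $A\cup B$ only in its ends, one in each component. Prolonged along the tails if necessary, this subarc would form a θ-curve with $J$. So $c,d$ separate $u$ from $v$. ∎

**Corollary 5.** *For each $\varepsilon>0$, only finitely many circles in $Z$ have diameter at least $\varepsilon$.*

*Proof.* Otherwise there are distinct circles $J_n$ and points $u_n,v_n\in J_n$ with $u_n\to u$ and $v_n\to v\ne u$. Let $c,d$ separate $u$ from $v$. For large $n$ they separate $u_n$ from $v_n$, which forces $c\ne d$ and $c,d\in J_n$. But distinct circles share at most one point. ∎

Let $M(Z,Q)$ be the structure with universe $D$ and one relation:
$$R(a,b,c,d)\iff c,d\text{ separate }a\text{ from }b\text{ in }Z.$$

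**Proposition 6.** *Let $Q,Q'$ be countable dense subsets of nondegenerate cacti $Z,Z'$. Then $Z$ and $Z'$ are homeomorphic if and only if $M(Z,Q)\cong M(Z',Q')$.*

*Proof.* Let $f:D\to D'$ be an isomorphism, and let $G$ be the closure of its graph in $Z\times Z'$. The compact set $G$ projects onto both factors.

Suppose $(z,u),(z,v)\in G$ with $u\ne v$. By Lemma 4 in $Z'$, there are $c,d\in D\setminus\{z\}$ such that $f(c),f(d)$ separate $u$ from $v$. Choose $(a,f(a))$ close to $(z,u)$ and $(b,f(b))$ close to $(z,v)$. Since components are open, $f(c),f(d)$ separate $f(a)$ from $f(b)$, while $c,d$ do not separate $a$ from $b$. This is a contradiction. By symmetry, $G$ is the graph of a bijection, which is a homeomorphism because $G$ is compact.

For the converse we may assume $Z=Z'$. Enumerate $E=(Q\cup Q')\cap F$. Cover $E$ by disjoint arcs $A_i\subset F$ with $\operatorname{diam}A_i<1/i$ and with ends outside $E$. To do so, at each step put a small arc around the first point not yet covered.

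Each $A_i^\circ$ is open in $Z$. By Cantor's theorem on countable dense orders, $A_i$ has a self-homeomorphism fixing its ends and carrying $Q\cap A_i$ onto $Q'\cap A_i$. Together with the identity elsewhere, these maps form a bijection of $Z$. It is continuous, being the uniform limit of the maps that use only finitely many $A_i$. This homeomorphism fixes $L_3$ and carries $Q\cap F$ onto $Q'\cap F$. Hence it induces the required isomorphism. ∎

## 4. Proof of Theorem 1

### 4.1. The boundary is a cactus and determines the retract

Let $X\subset\mathbb R^2$ be an absolute retract. By (F2) and (F3), $Z=\partial X$ is a Peano continuum.

Let $J$ be a circle in $Z$. The connected unbounded set $\mathbb R^2\setminus X$ lies outside $J$. So the inside of $J$ lies in $\operatorname{Int}X$, and is therefore a component of $\mathbb R^2\setminus Z$. In particular, distinct circles in $Z$ have disjoint insides, and $Z$ is a cactus by (F4). By (F3), every point of $\operatorname{Int}X$ is inside some circle in $Z$. Thus $X$ is the disjoint union of $Z$ and the insides of its circles.

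Let $X'$ be another planar absolute retract, with boundary $Z'$. A homeomorphism $X\to X'$ carries $Z$ onto $Z'$, by invariance of domain.

Conversely, let $h:Z\to Z'$ be a homeomorphism. It matches the circles of $Z$ with those of $Z'$. Extending it over each disc by (F4) gives a bijection $H:X\to X'$ that is continuous on $Z$ and on each closed disc.

To prove that $H$ is continuous, it remains, after passing to subsequences, to consider $x_n\to x$ with the $x_n$ inside distinct circles $J_n$. Pick $z_n\in J_n$. By Corollary 5,
$$|x_n-z_n|\le\operatorname{diam}J_n\to0,\qquad |H(x_n)-h(z_n)|\le\operatorname{diam}h(J_n)\to0.$$
Hence $x\in Z$ and $H(x_n)\to h(x)$. So $H$ is a homeomorphism.

By Proposition 6, the isomorphism type of $M(\partial X,Q)$ is therefore a complete invariant of a nondegenerate planar absolute retract $X$.

### 4.2. The invariant is Borel

An open disc meets $\partial X$ exactly when it meets $X$ and is not contained in $X$. So $X\mapsto Z=\partial X$ is Borel. Take $Q=\{q_i(Z):i\in\mathbb N\}$ from (F5).

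Fix an open set $U\subset\mathbb R^2$ with a compact exhaustion $(U_m)$. For compact $S$, consider the statement

> $a$ and $b$ lie in one component of $(Z\cap U)\setminus S$.

By (F1), it holds exactly when, for some $m$, a continuum in $Z\cap U_m$ contains $a,b$ and stays at distance at least $1/m$ from $S$. For fixed $m$ this is a closed condition on $(Z,S,a,b)$, because the subcontinua of $U_m$ form a compact space. So the statement is Borel. Taking $U=\mathbb R^2$ shows that $R$ is Borel.

Next, $x\in L_k$ exactly when, for some rational open disc $U$, some $k$ points of $Q\setminus\{x\}$ lie in one component of $Z\cap U$ but in $k$ different components of $(Z\cap U)\setminus\{x\}$. Thus "$x\in L_k$" is Borel in $(X,x)$.

By Lemma 3(a) and Lusin–Novikov, "$L_3$ meets $U$" is Borel, and hence so is "$x\in\overline{L_3}$". By Lemma 3(c), "$x\in D$" is Borel. Lusin–Novikov now gives a Borel enumeration of the infinite set $D$, from which we delete repetitions. Pulling $R$ back to $\mathbb N$ gives a copy of $M(Z,Q)$ that is Borel in $X$.

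Send one-point spaces to the empty relation on $\mathbb N$, which by Lemma 4 does not otherwise occur. With (F6), this gives a Borel reduction to graph isomorphism.

### 4.3. The opposite reduction

By (F6), it suffices to reduce isomorphism of linear orders $\prec$ on $\mathbb N$. We use the folklore coding of an order by intervals (compare [CG, §4]). Put
$$a_n=\sum_{m\prec n}2^{-m},\qquad I_n=(a_n,a_n+2^{-n}).$$
These intervals are disjoint and ordered according to $\prec$. Their total length is $1$, so their union is dense in $[0,1]$. Define
$$f(s)=\operatorname{dist}\Big(s,\ \mathbb R\setminus\bigcup_nI_n\Big),\qquad X_\prec=\{(s,t):-1\le s\le1,\ 0\le t\le f(s)\}.$$
This is a segment with a triangle over each $I_n$, and it depends continuously on $\prec$. It is a retract of the plane (truncate $s$, then $t$), hence an absolute retract.

An isomorphism from $\prec$ to $\prec'$ gives an increasing bijection $\bigcup I_n\to\bigcup I'_n$, affine on each interval. By density, it extends to a homeomorphism $g$ of $[-1,1]$ fixing $[-1,0]$. Since $f$ and $f'\circ g$ have the same zeros,
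$$(s,\tau f(s))\mapsto\big(g(s),\tau f'(g(s))\big),\qquad 0\le\tau\le1,$$
is a homeomorphism $X_\prec\to X_{\prec'}$.

Conversely, a homeomorphism $X_\prec\to X_{\prec'}$ fixes the only free end $o=(-1,0)$. It also matches the components of the interiors, which are the open triangles $T_n$. For $m\ne n$, we have $m\prec n$ exactly when every arc from $o$ to $T_n$ meets $\overline{T_m}$. So the orders are isomorphic.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1. Part (a): one construction for both classes

For $x,y\in[1,2]^{\mathbb N}$, write $x\sim y$ if $x_n-y_n\to0$. By Hjorth's turbulence theory, $\sim$ is not classifiable by countable structures ([H]; see [KV, Lemma 17]). As in [KV] and [DV], we reduce $\sim$ and mark points by fans. The simplification is to obtain all the spaces by distorting one fixed space.

**Construction.** Let $P=(0,1]\times[0,1]$ and $E=\{0\}\times[0,1]$, viewed in $\mathbb R^2\subset\mathbb R^3$. For $k\ge1$, tile the strip $[2^{-k},2^{1-k}]\times[0,1]$ by squares of side $4^{-k}$. List all the tiles as $S_1,S_2,\dots$, and let $v_j$ be the lower left corner of $S_j$. Choose $j+1$ interior points of $S_j$ on its vertical midline.

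- In the *planar case*, let $T_j$ be the fan of segments from $v_j$ to these points. Put $G=\bigcup_j(\partial S_j\cup T_j)$.
- In the *spatial case*, first raise these points to a height equal to the side of $S_j$, and then form $T_j$. Put $G=P\cup\bigcup_jT_j$.

Define $e_x:(0,1]\to[1,2]$ by $e_x(4^{-n})=x_n$ for $n\ge1$, by $e_x=1$ at the other points $2^{-k}$ with $k\ge0$, and by linear interpolation. Set
$$\varphi_x(s,t,r)=(s,t^{e_x(s)},r),\qquad \Phi(x)=E\cup\varphi_x(G).$$
The map $\varphi_x$ is a homeomorphism of $P\times\mathbb R$, with Lipschitz constant $O(2^k)$ over the $k$th strip. So the images of the tiles and fans of that strip have diameter $O(2^{-k})$, uniformly in $x$.

The set $\Phi(x)$ is the closure of $\varphi_x(G)$, and is a continuum. Its part with $s\ge2^{-k}$ depends continuously on $x$ and is within Hausdorff distance $O(2^{-k})$ of the whole. Hence $\Phi$ is continuous.

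**The spaces lie in the right classes.** Off $E$, the space $\Phi(x)$ is locally homeomorphic to a polyhedron.

In the planar case, $\Phi(x)$ is a countable union of arcs, hence one-dimensional. Let $W$ be a small open disc about $z\in E$. The tiles $\varphi_x(S_j)$ meeting $W$ form a locally finite closed cover of the connected set $W\cap P$, and they meet one another only along their boundaries. So the corresponding sets $\varphi_x(\partial S_j\cup T_j)$, together with $E\cap W$, form a small connected neighbourhood of $z$. Thus $\Phi(x)$ is locally connected.

In the spatial case, shrink each fan within itself to its root. The fans are disjoint and their diameters tend to zero, so this is a strong deformation retraction onto $[0,1]^2$. Hence $\Phi(x)$ is contractible, and it is locally contractible also at the points of $E$. A contractible, locally contractible, finite-dimensional compactum is an absolute retract [B, Ch. V, §10].

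**$\Phi$ is a reduction.** If $x\sim y$, then $e_y(s)/e_x(s)\to1$ as $s\to0$. So the map
$$\varphi_y\varphi_x^{-1}(s,t,r)=(s,t^{e_y(s)/e_x(s)},r)$$
extends by the identity on $E$ to a homeomorphism $\Phi(x)\to\Phi(y)$.

Conversely, let $h:\Phi(x)\to\Phi(y)$ be a homeomorphism. Neither $P$ nor the grid $\bigcup\partial S_j$ has a cut point. So $\varphi_x(v_j)$ is the only point whose removal leaves exactly $j+2$ components, and $h(\varphi_x(v_j))=\varphi_y(v_j)$.

In particular, $h$ fixes the corners $v_j$ on the lines $s=2^{-k}$ with $k$ odd. These accumulate at every point of $E$, so $h$ fixes $E$ pointwise. The corners $(4^{-n},1/2)$ give
$$h(4^{-n},2^{-x_n})=(4^{-n},2^{-y_n}).$$
Uniform continuity yields $2^{-x_n}-2^{-y_n}\to0$, so $x\sim y$. ∎

### 5.2. Part (b): a cone without markers

We cone off a discrete set, as in [CG] and [DV]. The two families of markers used in [DV] turn out to be unnecessary.

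For nonempty compact $K\subset\mathbb R^n$, using the maximum norm, put
$$P_K=\bigcup_{k\ge0}\{p\in2^{-k}\mathbb Z^n:0<\operatorname{dist}(p,K)\le3\cdot2^{-k}\}.$$
Each set in the union is finite. Any $y$ with $2^{-k}<\operatorname{dist}(y,K)\le2^{1-k}$ is within $2^{-k}$ of $P_K$. Hence the accumulation points of $P_K$ are exactly the points of $\partial K$.

Identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}$. Let $C_K$ be the cone over $P_K\cup\partial K$ with apex $o=(0,\dots,0,1)$. Let $\Sigma$ be the Euclidean unit sphere about $(0,\dots,0,2)$. Put
$$\Phi(K)=K\cup C_K\cup\Sigma,\qquad \Phi(\varnothing)=\Sigma.$$
This continuum contains an $n$-sphere and has empty interior in $\mathbb R^{n+1}$, so it has dimension $n$. The map $\Phi$ is Borel, since "$p\in P_K$" is Borel for each dyadic point $p$, and coning and finite unions are continuous.

A homeomorphism $h:K\to L$ carries $\partial K$ onto $\partial L$. For $p\in P_K$, let $p^*$ be a nearest point of $\partial K$. Choose an injection $i:P_K\to P_L$ with $|i(p)-h(p^*)|\to0$ along an enumeration of $P_K$. Choose $j:P_L\to P_K$ in the same way for $h^{-1}$. The Schröder–Bernstein construction gives a bijection $P_K\to P_L$ agreeing at each point with $i$ or $j^{-1}$, so it extends $h$ continuously. Coning, and using the identity on $\Sigma$, gives a homeomorphism $\Phi(K)\to\Phi(L)$.

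Conversely, the free ends of $\Phi(K)$ are exactly the points of $P_K$, and $\Phi(\varnothing)$ has none. The largest open neighbourhood of $p\in P_K$ homeomorphic to $[0,1)$ is the segment $[p,o)$. So the topology of $\Phi(K)$ determines $o$, the closure $C_K$ of the union of these segments, and $\partial K=\overline{P_K}\setminus P_K$.

The complement of $C_K$ is $\operatorname{Int}K\cup(\Sigma\setminus\{o\})$, and $\Sigma\setminus\{o\}$ is its only component with $o$ in its closure. Thus every homeomorphism $\Phi(K)\to\Phi(L)$ carries $K$ onto $L$. ∎

### 5.3. Part (c): graphs of distance functions

Let $I=[0,1]^n$ and $S=\{0\}\cup\{\pm1/j:j\in\mathbb N\}$. For compact $K\subset I$ other than $\varnothing$ and $\partial I$, let $\Psi(K)$ be the image of $I\times S$ under
$$\pi_K(u,t)=\begin{cases}(u,\ t\operatorname{dist}(u,K)),&t\ge0,\\(u,\ t\operatorname{dist}(u,\partial I)),&t\le0.\end{cases}$$
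This is a compact countable union of $n$-cells, each meeting $I=I\times\{0\}$. It is therefore an $n$-dimensional continuum, and it depends continuously on $K$.

Suppose a self-homeomorphism $g$ of $I$ carries $K$ onto $L$. Since $g$ preserves $\partial I$, the map $g\times\mathrm{id}_S$ matches the fibres of $\pi_K$ and $\pi_L$. It induces a homeomorphism $\Psi(K)\to\Psi(L)$.

Conversely, we recover the pair $(I,K)$ from the topology of $\Psi(K)$ in three steps.

1. The space $\Psi(K)$ is locally connected off $I$, but at no point of $(0,1)^n$. So $I$ is the closure of the set where local connectedness fails.
2. The components of $\Psi(K)\setminus I$ are the lower sheets over $(0,1)^n$ and the upper sheets over components $V$ of $I\setminus K$. A lower sheet has frontier $\partial I$. An upper sheet has frontier $\overline V\setminus V\subset K$. This could equal $\partial I$ only if $V=(0,1)^n$ and $K=\partial I$, which we excluded. So the union $Y$ of $I$ and the upper sheets is determined.
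3. The space $Y$ fails to be locally connected exactly at the points of $I\setminus K$. Near such a point it is a product with a convergent sequence, whereas all the cells $\pi_K(I\times\{t\})$ with $t\ge0$ pass through each point of $K$.

Hence a homeomorphism $\Psi(K)\to\Psi(L)$ restricts to a self-homeomorphism of $I$ carrying $K$ onto $L$.

Finally, each of $\varnothing$ and $\partial I$ is equivalent only to itself. Send them to an $n$-cube and an $n$-sphere. These are locally connected, unlike every $\Psi(K)$. ∎

## References

[B] K. Borsuk, *Theory of Retracts*, PWN, Warsaw, 1967.

[CDM] R. Camerlo, U. B. Darji and A. Marcone, Classification problems in continuum theory, *Trans. Amer. Math. Soc.* 357 (2005), 4301–4328.

[CG] C. Chang and S. Gao, The complexity of the classification problems of finite-dimensional continua, arXiv:1904.09634.

[DV] J. Dudák and B. Vejnar, The complexity of homeomorphism relations on some classes of compacta with bounded topological dimension, *Fund. Math.* 263 (2023), 1–22; arXiv:2012.07327.

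[FS] H. Friedman and L. Stanley, A Borel reducibility theory for classes of countable structures, *J. Symbolic Logic* 54 (1989), 894–914.

[G] S. Gao, *Invariant Descriptive Set Theory*, CRC Press, 2008.

[H] G. Hjorth, *Classification and Orbit Equivalence Relations*, Amer. Math. Soc., 2000.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ku] K. Kuratowski, *Topology*, Vol. II, Academic Press, 1968.

[KV] P. Krupski and B. Vejnar, The complexity of homeomorphism relations on some classes of compacta, *J. Symbolic Logic* 85 (2020); arXiv:1808.08760.

[M] J. R. Munkres, *Topology*, 2nd ed., Prentice Hall, 2000.

[N] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.
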